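\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Ad}{\operatorname{Ad}}
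\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\Ka}{K\"{a}hler}
\newcommand{\fact}[1]{\smallskip\underline{Fact #1}:}

\begin{document}

\title{A characterisation of almost homogeneous LCK manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact almost homogeneous complex manifold carries a strict locally conformally \Ka\ metric if and only if it is a projective modification, over finitely many points, of a submanifold of a linear Hopf manifold. Nothing is assumed about the group or about its relation to the metric. As a consequence, Istrati's theorem that toric locally conformally \Ka\ manifolds admit Vaisman metrics extends to multiplicity-free actions of all compact connected Lie groups. An example shows that it fails in complexity one.
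\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with compact locally conformally \Ka\ (LCK) manifolds which have many automorphisms. Our LCK structures are always strict, that is, not globally conformal to \Ka\ ones. The basic examples are the linear Hopf manifolds $(\CC^N-\{0\})/\langle\gamma\rangle$, with $\gamma$ an invertible linear contraction, and their submanifolds. They carry LCK metrics with positive potential, and Vaisman metrics when $\gamma$ is diagonalisable, see \cite{ov4}.

Several results say that a large compact symmetry group forces such special metrics to exist. K.~Hasegawa and Y.~Kamishima \cite{hk}, and P.~Gauduchon, A.~Moroianu and L.~Ornea \cite{gmo}, showed that a compact LCK manifold with a transitive group of holomorphic isometries is Vaisman. Following \cite{p} and \cite{mmp}, N.~Istrati proved in \cite{i1} that compact toric LCK manifolds admit toric Vaisman metrics. L.~Ornea and M.~Verbitsky \cite{ov2} obtained a potential from a holomorphic circle action which does not lift to the minimal \Ka\ cover. Using these results, Istrati showed in \cite{i2} that any effective holomorphic action of $\TT^n$ in complex dimension $n$ yields an LCK metric with positive potential.

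Homogeneous and toric manifolds are both \emph{almost homogeneous}: the complex Lie group $\Aut_0(M)$ has an open orbit. Almost homogeneous surfaces were classified by J.~Potters \cite{po}, and the non-\Ka\ ones are blown-up Hopf surfaces. Our main result describes the almost homogeneous LCK manifolds of every dimension.

\begin{theoremA}\label{A}
A compact almost homogeneous complex manifold $M$ of dimension $n\geq2$ admits an LCK metric if and only if there is a projective modification $M\to M'$ onto a submanifold $M'$ of a linear Hopf manifold, which is an isomorphism outside finitely many points of $M'$.

In this case $b_1(M)=1$, and one can take $M'=(C-\{0\})/\langle\gamma\rangle$, where $C\subset\CC^N$ is a normal affine variety on which the universal cover of $\Aut_0(M)$ acts linearly, commuting with $\gamma$ and with an open orbit.
\end{theoremA}

For compact groups we obtain more. A twisted Hamiltonian action is called \emph{multiplicity-free} if its orbits are coisotropic on a non-empty open set.

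\begin{theoremA}\label{B}
Let a compact connected Lie group $K$ act holomorphically on a compact LCK manifold $(M,J,[\Omega])$ of dimension $n\geq 2$.
\begin{enumerate}
\item If $\Lk x+J\Lk x=T_xM$ at some point $x$, then $M$ embeds in a linear Hopf manifold. In particular it admits an LCK metric with positive potential.
\item If the action is twisted Hamiltonian and multiplicity-free, then $M$ admits a $K$-invariant Vaisman metric, with the same Lee class, for which the action is still twisted Hamiltonian.
\end{enumerate}
\end{theoremA}

When $K$ is a torus, (1) corresponds to the result of \cite{i2} quoted above, and (2) is the main theorem of \cite{i1}.

The difficulty in Theorem \ref{A} is that $\Aut_0(M)$ has a priori no useful compact subgroup over which to average. The main task is to construct a flow whose time-one map is a deck transformation. In general this flow is only meromorphic, which accounts for the modification. We argue by induction on the dimension. If the manifold fibres equivariantly over a projective variety with a linear action, the flow comes from the fibres, and o-minimality controls it near the degenerate ones. Otherwise the open orbit has discrete isotropy. We then find the flow on a fixed point set, spread it over the open orbit, and extend it by means of $L^2$ estimates.

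Section 2 sets up the class of manifolds used in the induction. In Section 3 we pass from a flow to an affine cone. Sections 4 and 5 construct the flow in the two cases, and Section 6 concludes the proofs. Section 7 gives examples showing that the statements are sharp.

\section{Preliminaries on LCK Geometry and Cones}

\subsection{Definitions and Notations}

A positive $(1,1)$-form $\Omega$ on a compact connected complex manifold $M$ is LCK if $d\Omega=\theta\wedge\Omega$ with $\theta$ closed and not exact. It is Vaisman if $\theta$ is parallel. Let $\hat M$ be the minimal cover on which $\theta=-df$ is exact, and $\Gamma$ its deck group. Then $\omega=e^f\Omega$ is \Ka, and $\delta^*\omega=\chi(\delta)\omega$ for an injective character $\chi:\Gamma\to\RR_{>0}$. Functions, forms and currents which transform in this way are called \emph{automorphic}. The metric has positive potential if $\omega=dd^c\phi$ with $\phi>0$ automorphic. An action is \emph{twisted Hamiltonian} if its vector fields have automorphic Hamiltonians on $(\hat M,\omega)$.

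We write $dd^c=i\partial\db$, normalise currents of integration by $dd^c\log|z|^2=[z=0]$, and abbreviate plurisubharmonic to psh. Resolutions of singularities are taken functorial, so that group actions lift to them.

\subsection{Admissible Manifolds}

The induction goes through singular subvarieties, so we have to let the metric degenerate.

\begin{definition}
A compact connected complex manifold $W$ is \emph{admissible} if it is endowed with:
\begin{itemize}
\item a holomorphic action of a simply connected complex Lie group $G$ with an open orbit $U$;
\item a holomorphic map $\nu$ to a compact LCK manifold $M$, which is an immersion at some point $x_0\in U$, and such that $\nu^*\theta$ is not exact.
\end{itemize}
\end{definition}

We use the notations $\hat W,\Gamma,\chi,f,\omega$ for the pulled back structure, so that now $\omega\geq0$. The set $E=W-U$ is analytic. The group $G$ acts on $\hat W$, commutes with $\Gamma$, and is transitive on the connected preimage $\hat U$ of $U$. We fix a lift $\hat x_0$ of $x_0$.

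Let $W\to X\to M$ be the Stein factorisation of $\nu$. Thus $X$ is normal, $W\to X$ is a modification, and $\hat W$ is induced by a cover $\hat X$ of $X$. An equivariant modification of $W$ changes neither $U$, nor $\pi_1(W)$, nor $X$, and we perform such modifications freely.

\begin{lemma}\label{nocompact}
No compact irreducible subvariety of $\hat W$ of dimension $d>0$ meets $\hat U$.
\end{lemma}
\begin{proof}
Suppose that $Z$ does. We may assume $\hat x_0\in Z$. Choose $\delta\in\Gamma$ with $\chi(\delta)<1$ and $h\in G$ with $h\hat x_0=\delta\hat x_0$. The varieties $Z_k=h^{-k}\delta^kZ$ all contain $\hat x_0$. Since $G$ is connected, $\int_{Z_k}\omega^d=\chi(\delta)^{kd}\int_Z\omega^d\to0$. As $\omega$ is \Ka\ near $\hat x_0$, this contradicts Lelong's lower bound for the volume.
\end{proof}

Consequently, let $F\subset W$ be an irreducible subvariety of positive dimension, preserved by a connected complex subgroup of $G$ whose orbit through $x_0$ is open in $F$. Then a resolution of $F$ does not lift to $\hat W$, so it is admissible. Note also that an admissible curve is elliptic.

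The next lemma is a form of Vaisman's argument in \cite{va}.

\begin{lemma}\label{odd}
Let $\nu:S\to M$ be a holomorphic map from a compact surface, which is somewhere an immersion and for which $\nu^*\theta$ is not exact. Then $b_1(S)$ is odd.
\end{lemma}
\begin{proof}
Otherwise, after a conformal change, the pulled back form $\Omega\geq0$ satisfies $d\Omega=(\alpha+\bar\alpha)\wedge\Omega$ with $\alpha\neq0$ closed and holomorphic. Then $0=\int_Sdd^c\Omega=\int_S i\alpha\wedge\bar\alpha\wedge\Omega>0$.
\end{proof}

\subsection{Cones}

By a \emph{cone} we mean a normal affine variety $C\subset\CC^N$ together with an invertible linear contraction $\gamma$ preserving it.

\begin{definition}
An admissible manifold $W$ of dimension at least $2$ is \emph{conical} if $\Gamma$ is generated by an element $\gamma$ with $\chi(\gamma)<1$, and there is a $\gamma$-equivariant proper modification $\Phi:\hat W\to C-\{0\}$, where $(C,\gamma)$ is a cone.
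\end{definition}

Since holomorphic functions descend under modifications, this property does not depend on the model $W$. The following lemma is well known, cf. \cite{ov1,ov3}.

\begin{lemma}\label{linear}
A normal germ $(S,o)$ with a contracting automorphism $\gamma$ is equivariantly isomorphic to the germ at $0$ of a cone.
\end{lemma}
\begin{proof}
Choose a representative with $\gamma S\Subset S$. Then $\gamma^*$ is a compact operator of spectral radius less than $1$ on the bounded holomorphic functions vanishing at $o$. Its spectral subspace for the eigenvalues of $d\gamma_o$ is finite dimensional and surjects onto $\mathfrak m/\mathfrak m^2$. It therefore embeds the germ in $\CC^N$ so that $\gamma$ becomes linear. The spectral components of a germ of a function on $\CC^N$ are polynomials. By Krull's theorem, those of the elements of the ideal of $S$ belong to this ideal and generate it.
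\end{proof}

\begin{lemma}\label{cone}
Let $W$ be conical.
\begin{enumerate}
\item The generalised eigenspaces of $\gamma^*$ in $\OO(\hat W)=\OO(C)$ are finite dimensional and consist of polynomials. One can choose the embedding of $C$ so that every automorphism of $\hat W$ commuting with $\gamma$ acts linearly.
\item The Zariski closure $A$ of $\langle\gamma\rangle$ in $GL_N(\CC)$ acts on $C$ and on $\hat U$, and commutes with these automorphisms. It contains a subgroup $\CC^*$ with positive weights.
\item $b_1(W)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The eigenvalues of $\gamma^*$ on homogeneous polynomials of degree $j$ tend to $0$ with $j$. Hence, for $j$ large in terms of $\la$, a generalised $\la$-eigenfunction is determined by its class modulo $\mathfrak m^j$, and this class is that of a polynomial generalised $\la$-eigenfunction. Now embed $C$ by the full generalised eigenspaces of the eigenvalues of $\gamma$.

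(2) The group $A$ preserves $C$ and commutes with the centraliser of $\gamma$. So it preserves the open $G$-orbit of $C$, which $\Phi$ identifies with $\hat U$. The logarithm of the modulus of the semisimple part of $\gamma$ is a real combination of cocharacters of $A$. A rational approximation gives the subgroup $\CC^*$.

(3) The Zariski closure of the image of $G$ is a connected linear algebraic group with an open orbit in $C$, so $C$ is unirational. Let $Z$ be an algebraic resolution of $C-\{0\}$. Its smooth compactifications have $b_1=0$, so $H^1(Z,\CC)$ is spanned by logarithmic differentials of invertible regular functions. Such a function extends to a unit on the normal variety $C$. It is constant on the closure of each $\CC^*$-orbit, hence constant. Therefore $b_1(\hat W)=b_1(Z)=0$, and $b_1(W)=1$.
\end{proof}

This proof does not use $\omega$. It applies to any infinite cyclic cover of $W$ which is an equivariant modification of a punctured cone.

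\begin{lemma}\label{surface}
Admissible surfaces are conical.
\end{lemma}
\begin{proof}
By \cite{po}, a minimal almost homogeneous surface is rational, ruled over an elliptic curve, a torus or a Hopf surface. By Lemma \ref{odd}, $W$ is a blown-up Hopf surface. Thus $\Gamma\cong\ZZ$, and $\hat W$ is a modification of a finite quotient of $\CC^2-\{0\}$. In view of Lemma \ref{linear}, it remains to check that $\chi(\delta)<1$ for a contraction $\delta\in\pi_1(W)$ of $\CC^2$.

The form $\omega$ induces a non-zero closed positive $(1,1)$-current on $\CC^2-\{0\}$. It extends across $0$ by \cite{ha}, so it equals $dd^cu$ with $u$ psh, and $e^{-\eps u}$ is integrable near $0$ for some $\eps>0$. A change of variables shows that the integral of $e^{-\eps u\circ\delta^k}$ over a small ball grows at most exponentially in $k$. By Jensen's inequality $\|u\circ\delta^k\|_{L^1}=O(k)$ there. Hence $\chi(\delta)^k=O(k)$, and $\chi(\delta)<1$ since $\chi(\delta)\neq 1$.
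\end{proof}

\section{Vertical Flows}

\begin{definition}
A \emph{vertical flow} on an admissible manifold $W$ is a holomorphic action $(\psi_t)$ of $\CC$ on $\hat U$ which commutes with $\Gamma$ and satisfies $\psi_1\in\Gamma-\{1\}$. It is \emph{holomorphic} if it extends to $\hat W$. It is \emph{meromorphic} if the closure $\GG$ of its graph in $\CC\times\hat W\times\hat W$ is analytic and proper over the first two factors.
\end{definition}

We will use the following filling theorem.

\begin{theorem}[{Rossi \cite{ro}, Andreotti--Siu \cite[Proposition 3.2]{as}}]\label{fill}
Let $R$ be a normal complex space of pure dimension at least $3$ with a smooth proper strictly psh function $\Psi:R\to(a,b)$. Then $R$ is an open subset of a normal Stein space $S$ in which $(S-R)\cup\{\Psi\leq c\}$ is compact for every $c\in(a,b)$.
\end{theorem}

By the Hartogs theorem $\OO(S)=\OO(R)$, so $S$ is unique. For a holomorphic flow on a smooth LCK manifold, the next proposition goes back to \cite{ov1,ov2}, whose strategy we follow.

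\begin{proposition}\label{flow}
Let $W$ be admissible of dimension $n\geq3$. Suppose that $W$ has a holomorphic vertical flow, or that $\Gamma\cong\ZZ$ and $W$ has a meromorphic one. Then $W$ is conical, and $\Phi$ factors through a modification $\hat X\to C-\{0\}$ which is an isomorphism outside a discrete subset of $C-\{0\}$.
\end{proposition}

\begin{proof}
Since $X\to M$ is finite, we may assume that $\omega$ comes from a \Ka\ form on the space $\hat X$. Indeed, take a fine partition of unity $(\rho_j)$ on $M$, and holomorphic maps $F_j$ which together with $\nu$ embed the part of $X$ over a neighbourhood of the support of $\rho_j$. Then add to $\omega$ a small multiple of $dd^c(e^f\sum\rho_j|F_j|^2)$. We denote by $p,p':\GG\to\hat W$ the source and the target.

\fact{1} There is an automorphic psh function $\phi$ on $\hat W$ such that $dd^c\phi\geq\omega$, $e^\phi$ is continuous, and $P=\{\phi=-\infty\}$ is analytic with compact irreducible components.

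Consider the Bott--Chern group of closed automorphic real $(1,1)$-currents. It is finite dimensional, and its linear forms are given by smooth $dd^c$-closed $(n-1,n-1)$-forms $\zeta$ of character $\chi^{-1}$. The form $p'^*\omega\wedge p^*\zeta$ is $dd^c$-closed on a resolution of $\GG/\Gamma$, so its direct image on $\CC$ is a harmonic function $H_\zeta$. For $t$ outside a countable set $\Sigma$ we have $H_\zeta(t)=\int_W\psi_t^*\omega\wedge\zeta$. In particular $H_\zeta(t+1)=\chi(\psi_1)H_\zeta(t)$. By Liouville's theorem, $H_\zeta\geq0$ forces $H_\zeta=0$.

By the separation theorem in finite dimension, $0$ is then a convex combination of classes $[\psi_t^*\omega]$ with $t\notin\Sigma$. So $\sum c_i\psi_{t_i}^*\omega=dd^c\phi$ with $c_i>0$ and $\phi$ automorphic. After replacing $\phi$ by $c_1^{-1}\phi\circ\psi_{-t_1}$, we have the same equation on $\hat U$ with $t_1=0$ and $c_1=1$.

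On a modification of $W$ resolving the maps $\psi_{t_i}$, the current $dd^c\phi$ is the sum of a smooth form and of an effective automorphic real divisor. A component of such a divisor has trivial stabiliser in $\Gamma$, so it is compact. Thus $e^\phi$ is continuous on the modification. It descends continuously, because psh functions are constant on compact connected analytic sets.

\smallskip
For the same reason, $\phi\circ p'$ descends from $\GG$ to a psh function $(t,x)\mapsto\phi_t(x)$ on $\CC\times\hat W$ with continuous exponential.

\fact{2} For every $x\in\hat W$ there is $t\in\CC$ with $\phi_t(x)>0$.

Otherwise $t\mapsto\phi_t(x)$ is subharmonic and bounded above, hence constant. As $\phi_{t+1}=\chi(\psi_1)\phi_t$, the constant is $0$ or $-\infty$. The set $p^{-1}(x)$ is proper and surjective over $\CC$, so it has an irreducible component $Z$ which maps onto $\CC$. Over $t=k\in\ZZ$ we have $f\circ p'=k\log\chi(\psi_1)+O(1)$, so $f$ is unbounded on $p'(Z)$. If the constant is $-\infty$, then $p'(Z)$ lies in a compact component of $P$. If it is $0$, then $Z\to\hat X$ is constant, because $dd^c\phi\geq\omega$. Both are impossible.

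\smallskip
By compactness of $W$, there are finitely many $t_j$ for which
\[\Psi_0=\Big(\sum_j\max(\phi_{t_j},0)^4\Big)^{1/4}\]
is positive everywhere. This function is continuous, automorphic and psh. Both $\Psi_0$ and $\phi$ descend to $\hat X$.

Suppose first that $\Gamma=\langle\gamma\rangle$, with $q=\chi(\gamma)<1$. Put $\Psi=\max(2\Psi_0+\eps\phi,\Psi_0)$. It is strictly psh outside the set $\{\eps\phi\leq-\Psi_0\}$, on which it equals $\Psi_0$. This set shrinks to $P$ as $\eps\to0$, and $\Psi_0(P)$ is finite modulo $q^\ZZ$. So for small $\eps$, the function $\Psi$ is strictly psh on some shell $R=\{a<\Psi<b\}\subset\hat X$ with $qb<a$. After applying Richberg's regularisation on $R$ and its translates, and shrinking $R$, we may assume that $\Psi$ is smooth on $R$.

\fact{3} The existence of such a function $\Psi$ implies the conclusion.

Let $S\supset R$ be given by Theorem \ref{fill}, and put $O=\{\Psi<b\}$. Glue a copy of $S$ to $\{q^ka<\Psi<b\}$ along $\gamma^kR$, and call the result $O_k$. For $q^ka<c<q^kb$, the function $\max(\Psi,c)$ extends to a psh function on $O_k$. It follows that $O_k$ is strongly pseudoconvex, and that its compact subvarieties of positive dimension meet neither $R$ nor the glued copy of $S$. By uniqueness of the filling, the Remmert reduction of $O_k$ is a map $\Phi_k:O_k\to S$ which is the identity on $R$.

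By the maximum principle, each component of $\{q^ka<\Psi<b\}$ meets $R$. So the maps $\Phi_k$ agree on these sets and define $\Phi:O\to S$. The restriction of $\Phi_1$ to the glued copy of $S$ is an open embedding $\gamma_S:S\to S$ with relatively compact image. It satisfies $\Phi\gamma=\gamma_S\Phi$, and the corresponding restriction of $\Phi_k$ is $\gamma_S^k$.

The space $\hat X$ has two ends, so $\gamma_S^kS$ lies in a single component of $S$ for large $k$. A self-map of a connected Stein space with relatively compact image has an attracting fixed point, since a limit of its iterates is a retraction onto a compact connected analytic set. Hence $\gamma_S^k$ converges uniformly to a point $o$. It follows that $\Phi:O\to S-\{o\}$ is a proper modification and an isomorphism outside a discrete set. Now apply Lemma \ref{linear} to $(S,o)$, and extend $\Phi$ to $\hat X$ by equivariance.

\smallskip
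Finally, let the flow be holomorphic and $\Gamma$ arbitrary. The flow descends to $\hat X$ by Blanchard's lemma. Locally on $\hat X$, the function $\phi$ differs from a potential of $\sum c_i\psi_{t_i}^*\omega$ by a function which is pluriharmonic upstairs. This function is constant on the fibres, and so it is the real part of a holomorphic function on $\hat X$. Hence $\phi$ is smooth, and $\Psi_0$ is strictly psh of class $C^2$.

Let $\theta'=-df'$ be a closed form on $M$ with rational periods, $C^1$-close to $\theta$. Then $(\Psi_0e^{-f})e^{f'}$ is strictly psh on the infinite cyclic cover of $X$ defined by $\theta'$. Fact 3 and Lemma \ref{cone}(3), applied to that cover, give $b_1(W)=1$. Thus $\Gamma\cong\ZZ$, and the previous case applies.
\end{proof}

\section{Equivariant Fibrations}

In this section and the next one, $W$ is admissible of dimension $n\geq3$, and we assume:
\begin{equation}\tag{H}
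\text{all admissible manifolds of dimension $2,\dots,n-1$ are conical.}
\end{equation}
We call $W$ \emph{fibred} if it has a non-constant equivariant meromorphic map to the projective space of a finite dimensional holomorphic representation of $G$.

The word \emph{definable} refers to the o-minimal structure $\RR_{\mathrm{an,exp}}$, for which see \cite{dm}. It contains the semialgebraic sets, the bounded subanalytic sets and the real exponential. It has definable choice, and $\dim(\overline Z-Z)<\dim Z$ for every non-empty definable set $Z$.

\begin{lemma}\label{dense}
Let $(Z_s)$ be a definable family of subsets of a compact connected semialgebraic manifold $Q$, possibly with boundary. There is $\eps>0$ such that no $Z_s$ with empty interior is $\eps$-dense in $Q$.
\end{lemma}
\begin{proof}
Otherwise, choose a counterexample $s(\eps)$ definably in $\eps$. The set $\{(\eps,z):\eps>0,\ z\in Z_{s(\eps)}\}$ has dimension at most $\dim Q$, while its frontier contains $\{0\}\times Q$.
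\end{proof}

\begin{proposition}\label{fibred}
If $W$ is fibred, then $b_1(W)=1$ and $W$ has a meromorphic vertical flow.
\end{proposition}

\begin{proof}
Resolve the given map and take its Stein factorisation. The base carries a $G$-linearised ample line bundle, so it is almost homogeneous under a linear algebraic group, hence unirational. After further resolutions we have an equivariant holomorphic map $\pi:W\to Y$ with connected fibres, where $Y$ is smooth and projective, $\dim Y>0$ and $b_1(Y)=0$. Over the Zariski open orbit $B=\pi(U)$, the map $\pi$ is a fibre bundle. Let $F$ be the fibre through $x_0$.

\fact{1} $F$ is conical or an elliptic curve, and $b_1(W)=1$.

A class in $H^1(W,\RR)$ which vanishes on $F$ comes, on $\pi^{-1}(B)$, from a class on $B$. Since $b_1(Y)=0$, the group $H_1(B,\QQ)$ is generated by the meridians of the divisors contained in $Y-B$. A multiple of each meridian lifts to a loop bounding a disc in $W$, so our class is zero. Thus $H^1(W,\RR)\to H^1(F,\RR)$ is injective. In particular $\dim F>0$, and $F$ is admissible. If $\dim F\geq2$, we conclude by (H) and Lemma \ref{cone}.

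Suppose that $F$ is elliptic and $b_1(W)=2$. Take a rational curve $\PP^1\to Y$ through $\pi(x_0)$, and let $S$ be a resolution of the main component of $W\times_Y\PP^1$. The map $H^1(S,\RR)\to H^1(F,\RR)$ is surjective by assumption, and injective by the argument above. So $b_1(S)=2$, contradicting Lemma \ref{odd}.

\smallskip
Write $\Gamma=\langle\gamma\rangle$. For $y\in B$, the fibre $\hat W_y$ is a finite union of copies of $\hat F$. Each copy maps to a punctured cone, or equals $\CC^*$. Choose a polynomial $P$, with no root of modulus $0$ or $1$, such that $P(\gamma^*)$ kills the coordinates of each copy, extended by zero to the other copies.

The holomorphic functions on $\hat W$ killed by $P(\gamma^*)$ are the sections of a flat vector bundle on $W$. Its direct image $\EE$ on $Y$ is coherent, so $\EE(m)$ is generated by $V=H^0(Y,\EE(m))$ for large $m$. Evaluation defines a holomorphic map
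\[\Theta:\hat W\longrightarrow V^*\otimes\OO_Y(m)\]
to the total space of an algebraic vector bundle. It embeds $\hat U$, and it is equivariant for a linear action of $\gamma$ on $V^*$.

Let $A\subset GL(V^*)$ be the Zariski closure of $\langle\gamma\rangle$. For $y\in B$, the set $\Theta(\hat W_y)\cup\{0\}\subset\EE_y^*$ is algebraic and $\gamma$-invariant, hence $A$-invariant. The stabiliser $G_y$ acts linearly on $\EE_y^*$, commuting with $\gamma$ and so with $A$. As $\Theta(\hat U_y)$ is the union of the $G_y$-orbits of dimension $\dim F$ in this set, $A$ acts holomorphically on $\hat U$.

For a suitable $r\geq1$, the real Jordan decomposition of $\gamma^r$ reads $\gamma^r=\kappa\exp\xi_0$, where $\xi_0$ has real eigenvalues and $\kappa$ generates a dense subgroup of a compact connected torus $T$. Both $T$ and $\exp(\CC\xi_0)$ lie in $A$. Choose $\xi_1$ in the Lie algebra of $T$ with $\exp\xi_1=\kappa$. Then $\psi_t=\exp t(\xi_0+\xi_1)$ is a vertical flow. Fix a real analytic function $\tau$ on $\hat W$ with $\tau\circ\gamma=\tau+1/r$.

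\fact{2} The function $\tau(\psi_tx)-\tau(x)-t$ is bounded on $\RR\times\hat U$.

For $x\in\hat U$, define $\tau_x(t,k)=\tau(\exp(t\xi_0)kx)$ on $\RR\times T$. Then $\tau_x(t+1,\kappa k)=\tau_x(t,k)+1$. It suffices to bound the oscillation of $\tau_x-t$ independently of $x$. The zero set of $\tau_x$ has empty interior, by analyticity. It is described by the condition
\[\exp(t\xi_0)k\,\Theta(x)\in\Theta(\{\tau=0\}\cap\hat U).\]
The set on the right is subanalytic and relatively compact, so these zero sets belong to a definable family.

Suppose that $\tau_x-t$ takes values $b_1>b_2$ at points $(t_1,k_1)$ and $(t_2,k_2)$, and let $I=(-b_1,-b_2)$. Over $I$, the function $\tau_x$ is positive at all the points $(t_1+j,\kappa^jk_1)$ and negative at all the points $(t_2+j,\kappa^jk_2)$, $j\in\ZZ$. Rescale $I$ to $(0,1)$. Given $\eps>0$, both sets of points are $\eps$-dense in $[0,1]\times T$ as soon as $b_1-b_2$ is large enough. The rescaled zero set separates them, so it is $2\eps$-dense. Lemma \ref{dense} therefore bounds $b_1-b_2$.

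\fact{3} The flow is meromorphic.

The set $\GG$ is an irreducible component of $\{(t,x,x'):\Theta(x')=\psi_t\Theta(x)\}$, so it is analytic. For all but countably many $t$, its fibre $\GG_t$ is the closure of the graph of $\psi_t$. Choose a real $t_0$ with this property. The function $d(x,x')=|\tau(x')-\tau(x)|$ is proper on $(\hat W\times\hat W)/\Gamma$, and by Fact 2 it is less than some $c$ on $\GG_{t_0}$. For $t$ in a small disc around $t_0$, it then omits the value $c$ on $\GG_t$. By connectedness, $d(x,\psi_tx)<c$ for all these $t$ and all $x\in\hat U$. The group law extends such a bound to any compact set of values of $t$, which is the required properness.
\end{proof}

\section{Open Orbits with Discrete Isotropy}

We keep the hypothesis (H) and prove:

\begin{proposition}\label{unfibred}
If $W$ is not fibred, then it has a holomorphic vertical flow.
\end{proposition}

The Tits map, which sends a point of $U$ to its isotropy algebra in a Grassmannian of $\Lg$, is meromorphic on $W$ and equivariant. So it is constant, and the isotropy algebra is an ideal which acts trivially. After dividing by it, we have $U=G/\Lambda$ with $\Lambda\cong\pi_1(U)$ discrete and finitely generated. We view $\chi$ as a character of $\Lambda$, with kernel $\hat\Lambda$.

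We may assume that $E$ is a divisor with simple normal crossings. If $Y_1,\dots,Y_n$ are the holomorphic vector fields given by a basis of $\Lg$, then $E$ is the zero set of $\sigma=Y_1\wedge\dots\wedge Y_n$.

For a subset $N\subset\Lambda$, let $Z_N$ be the identity component of its centraliser in $G$. Near $x_0$, the fixed point set of $N$ in $W$ coincides with the orbit $Z_Nx_0$. So the closure of this orbit is an irreducible component of the fixed point set. Denote by $F_N$ a resolution of it. When $0<\dim Z_N<n$, Lemma \ref{nocompact} and (H) show that $F_N$ is conical or an elliptic curve.

\subsection{An Invariant Flow on the Open Orbit}

We need the following theorem of G.~Prasad and A.~Rapinchuk \cite[Theorem 9.6 and the remark following it]{pr}. Let $\mathbf S$ be a connected absolutely almost simple group over a finitely generated field $k$ of characteristic $0$. Then every Zariski dense subgroup of $\mathbf S(k)$ contains a \emph{generic} element of infinite order. This is a regular semisimple element such that the image of the Galois action on the characters of its maximal torus contains the Weyl group.

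\begin{lemma}\label{solvable}
The group $\Ad\Lambda$ is virtually solvable.
\end{lemma}
\begin{proof}
The local fundamental groups of $U$ at the points of $E$ give finitely many conjugacy classes of finitely generated abelian subgroups of $\Lambda$. Let $k\subset\CC$ be a finitely generated field which contains their eigenvalues on $\Lg$ and the matrix entries of $\Ad\Lambda$.

We claim that for $h\in[\Lambda,\Lambda]$, every eigenvalue $\mu$ of $\Ad h$ has a positive power in $k$. We may assume that $\mu$ is not a root of unity. The group $[G,G]$ is linear algebraic, and $\Ad$ is algebraic on it. Replacing $h$ by a power, we may assume that the Zariski closure of $\langle h\rangle$ in $[G,G]$ is connected. Then $h\in Z_h$ and $0<\dim Z_h<n$. If $\dim Z_h=1$, then $Z_h\cong\CC^*$. Since $h\in\hat\Lambda$, the orbit $Z_h\hat x_0$ is then a compact curve, which Lemma \ref{nocompact} forbids. Hence $F_h$ is conical and $b_1(F_h)=1$.

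A path from $1$ to $h$ in $Z_h$ defines a loop in $Z_hx_0$ on which $\chi$ is trivial, so this loop is torsion in $H_1(F_h,\ZZ)$. A multiple of it is therefore homologous in $Z_hx_0$ to a combination of meridians of boundary divisors of $F_h$. Now $Z_h$ preserves the generalised $\mu$-eigenspace of $\Ad h$, and the determinant on this space gives a character of $\pi_1(Z_hx_0)$. It sends our loop to a positive power of $\mu$. It sends the meridians into $k$, since they are conjugate into local fundamental groups. This proves the claim.

If $\Ad\Lambda$ is not virtually solvable, the identity component of its Zariski closure has an adjoint simple quotient $\mathbf S$. After a finite extension, everything is defined over $k$. The elements of $\Ad[\Lambda,\Lambda]$ in this identity component have Zariski dense image in $\mathbf S$. So one of them, $\Ad h$, maps to a generic element $\bar h$ of infinite order. For some root $\alpha$, the number $\alpha(\bar h)$ is not a root of unity. It is Galois conjugate over $k$ to its inverse, so none of its positive powers lies in $k$. But it is a Laurent monomial in the eigenvalues of $\Ad h$, contradicting the claim.
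\end{proof}

\begin{lemma}\label{invariant}
Let $N$ be a normal subgroup of $\Lambda$ with $0<\dim Z_N<n$. There is $\xi$ in the Lie algebra of $Z_N$, fixed by $\Ad\Lambda$, such that $\psi_t(g\hat x_0)=g\exp(t\xi)\hat x_0$ is a vertical flow on $W$. If $F_N$ is conical, this flow is given on $Z_N\hat x_0$ by a one-parameter subgroup of the group $A$ of $F_N$.
\end{lemma}
\begin{proof}
The group $\Lambda$ acts on $F_N$, fixing $x_0$ and the class of $\theta$. If $F_N$ is elliptic, the linear part of this action consists of complex scalars preserving a non-zero real linear form, so it is trivial. We take for $\xi$ a period on which $\chi\neq1$.

If $F_N$ is conical, choose a one-parameter subgroup of $A$ through a non-trivial power of its contraction. By Lemma \ref{cone}, it induces a flow on $Z_Nx_0$ commuting with $Z_N$ and $\Lambda$. We take for $\xi$ its velocity at $x_0$.
\end{proof}

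Suppose that some $h\in\Lambda$ with $\chi(h)\neq1$ is central in $G$. A central element of a connected Lie group lies on a one-parameter subgroup, and this subgroup is a holomorphic vertical flow. So we may assume that there is no such $h$. In particular $\Ad\Lambda$ is infinite.

By Lemma \ref{solvable}, $\Ad\Lambda$ has a solvable normal subgroup of finite index with connected Zariski closure. The last non-trivial term of its derived series is abelian, normal in $\Ad\Lambda$, and has a connected Zariski closure $T\times V$, with $T$ an algebraic torus and $V$ unipotent. Every element of the Zariski closure of $\Ad G$ has the eigenvalue $1$. Applying this to an element generating a dense subgroup of $T$, we get $\Lg^T\neq0$, and then $\Lg^{T\times V}\neq0$. Lemma \ref{invariant} now gives an element $h=\exp\xi$, central in $\Lambda$, with $\chi(h)\neq1$. By assumption $h$ is not central in $G$.

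We apply Lemma \ref{invariant} once more, with $N=\langle h\rangle$. From now on $F=F_h$, the notations $\xi$ and $\psi_t$ refer to this second flow, and $\Xi$ is its $G$-invariant holomorphic vector field on $U$. In the frame $(Y_j)$, the field $\Xi$ is the equivariant map
\[U\to\Lg\subset\PP(\Lg\oplus\CC),\qquad gx_0\mapsto\Ad(g)\xi.\]
If $\Xi$ is meromorphic on $W$, this map must be constant. Then $\xi$ is central, and $\psi_t=\exp(t\xi)$ is holomorphic on $\hat W$. It therefore remains to prove that \emph{$\Xi$ is meromorphic on $W$}.

\subsection{Sections of a Positive Line Bundle}

\begin{lemma}\label{stein}
By removing from $\hat U$ two analytic subsets in succession, one obtains a Stein neighbourhood of $\hat x_0$.
\end{lemma}
\begin{proof}
The set $\{(gx_0,ghg^{-1}):g\in G\}$ is Zariski open in an irreducible component of $\{(x,g)\in W\times G:gx=x\}$. By Remmert's theorem, the conjugacy class of $h$ is an orbit of full dimension in a closed irreducible subvariety of the Stein manifold $G$, and so it is Zariski open there. After removing a hypersurface which misses $h$, it becomes Stein.

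Put $H=Z_h\hat\Lambda$. Then $G/H$ is a cover of this conjugacy class, and $\hat U\to G/H$ is a bundle with fibre $Z_h\hat x_0$. Restrict it to the preimage of the Stein subset, which is again Stein. If $F$ is elliptic, we get a principal bundle with group $\CC$ or $\CC^*$, which is Stein. If $F$ is conical, then $H$ acts linearly on its cone. Our bundle is then Zariski open in a closed subvariety of a vector bundle over a Stein manifold, and we remove one more hypersurface.
\end{proof}

For functions $s_0,\dots,s_n$ we denote by $\operatorname{Wr}(s_0,\dots,s_n)$ the determinant with rows $(s_i,Y_1s_i,\dots,Y_ns_i)$. Multiplying all the $s_i$ by a function multiplies it by the $(n+1)$-th power of that function.

\begin{lemma}\label{sections}
There are a smooth $\db$-closed automorphic $(0,1)$-form $\beta$ on $\hat W$ and smooth functions $s_0,\dots,s_n$ on $\hat U$ such that
\begin{equation}\label{eq}
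\db s_i+\beta s_i=0
\end{equation}
and $w=\operatorname{Wr}(s_0,\dots,s_n)$ does not vanish at $\hat x_0$. Moreover, for some $c_0$, the $s_i$ extend to smooth bounded functions on $\{f<c_0\}\subset\hat W$.
\end{lemma}
\begin{proof}
Cartan's formula for the real flow gives an automorphic primitive of $\psi_1^*\omega-\omega=(\chi(\psi_1)-1)\omega$ on $\hat U$. We use the Gysin sequence with coefficients in the local system of $\chi$. It gives an automorphic real divisor $D$, supported on $\hat E$, such that $\omega+[D]$ has an automorphic primitive on $\hat W$. A partition of unity gives an automorphic function $u$ with $dd^cu-[D]$ smooth. Hence
\[\omega+[D]=dd^cu+d\eta\]
with $\eta$ a smooth real automorphic $1$-form. Put $\beta=-i\eta^{0,1}$. The operator $\db+\beta$ defines a holomorphic line bundle $L$, and the metric $|\cdot|^2e^{-u}$ on $L$ has curvature $\omega$ over $\hat U$.

We may multiply $\omega$ by a large constant beforehand. The $L^2$ estimates for $(n,1)$-forms \cite{de}, on the Stein manifold of Lemma \ref{stein} and with a logarithmic pole at $\hat x_0$, then produce holomorphic $L$-valued $n$-forms $\alpha$ with $\int|\alpha|^2e^{-u}<\infty$ and with any prescribed $1$-jet at $\hat x_0$. Being $L^2$, they extend to $\hat U$. We take $s_i=\alpha_i(\sigma)$, where the jets of the $\alpha_i$ form a basis.

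In a finite atlas of $W$ adapted to $E$, lifted to $\hat W$, we have $u=\sum c_j\log|z_j|^2+O(e^f)$ with $c_j=O(e^f)$. Since $\sigma$ vanishes on $E$, it follows that $|\sigma|^2=O(e^{-u})$ where $f$ is sufficiently negative. In that region $s_i$ is thus $L^2$ for a volume form lifted from $W$. In each chart there we can write $\beta=\db v$ with $v$ uniformly bounded. The function $e^vs_i$ is holomorphic and $L^2$, so it extends across $\hat E$, and the mean value inequality bounds it uniformly.
\end{proof}

\subsection{The Case Where $F$ is Conical}

Let $\gamma\in\Gamma$ be the contracting generator of the deck group of $\hat F$. Put $q=\chi(\gamma)<1$ and $\tau=f/\log q$, so that $\tau\circ\gamma=\tau+1$. We will extract holomorphic generalised eigenfunctions of $\gamma^*$ from the $s_i$. The tool is the Fourier--Laplace transform, as in the theory of periodic ends \cite{ta}.

\fact{1} For $s=s_i$ there are smooth generalised $\la$-eigenfunctions $s_\la$ of $\gamma^*$ on $\hat W$ such that, for every $\eps>0$,
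\begin{equation}\label{expansion}
s\circ\gamma^k=\sum_{|\la|\geq\eps}s_\la\circ\gamma^k+O(\eps^k)\qquad\text{in }C^\infty_{\mathrm{loc}}(\hat W)\text{ as }k\to+\infty,
\end{equation}
the sum being finite.

Consider the operators $D_\zeta=\db-\zeta\,\db\tau$, $\zeta\in\CC$, on functions on $F$. The kernel of $D_{i\pi}$ corresponds to the holomorphic functions on $\hat F$ which change sign under $\gamma$, so it is zero by the maximum principle. Hence $D_{i\pi}^*D_\zeta$ is a holomorphic family of elliptic operators, invertible for one value of $\zeta$. By the analytic Fredholm theorem, $(D_{i\pi}^*D_\zeta)^{-1}D_{i\pi}^*$ is a meromorphic family of left inverses of $D_\zeta$, acting boundedly for the $C^0$ norms.

Let $g$ vary in a compact subset of $G$, and pull back $s\circ g$ and $g^*\beta$ to $\hat F$. The latter equals $q^\tau b_g$, where $b_g$ is a form on $F$. Let $\rho$ be a function of $\tau$, equal to $1$ near $+\infty$ and supported in a region where all the $s\circ g$ are uniformly bounded. For $\Re\zeta<0$, define a function on $F$ by
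\[S_g(\zeta)=\sum_{k\in\ZZ}(\gamma^k)^*\big(e^{\zeta\tau}\rho\cdot s\circ g\big).\]
Equation \eqref{eq} gives
\[D_\zeta S_g(\zeta)=-b_g\,S_g(\zeta+\log q)+R_g(\zeta),\]
where $R_g$ comes from $\db\rho$ and is entire. Applying the left inverse repeatedly, we continue $S_g$ meromorphically to $\CC$, continuously in $g$. The possible poles and the bounds on their orders do not depend on the compact set.

Now evaluate at $\hat x_0$ and put $z=e^\zeta$. We find that $\sum_{k\geq0}z^k\,s\circ\gamma^k$ extends meromorphically to $z\in\CC$, with values in the continuous functions on any compact subset of $\hat U$. Its principal parts give an expansion of $s\circ\gamma^k$ in terms $\la^kP_\la(k)$ with $P_\la$ polynomial. Such expansions are unique. Shifting $k$, we deduce that $\la^kP_\la(k)=s_\la\circ\gamma^k$ for $s_\la=P_\la(0)$. This is \eqref{expansion} in $C^0_{\mathrm{loc}}(\hat U)$.

Finally, let $V\subset\hat W$ be a polydisc adapted to $\hat E$, on which $\beta=\db v$. For large $k$ the function $e^{q^kv}s\circ\gamma^k$ is holomorphic on $V$. It has an expansion of the same type on the distinguished boundary of any smaller concentric polydisc, which lies in $\hat U$. Cauchy's formula extends this expansion inside, with all derivatives. Multiplying by $e^{-q^kv}$ proves the Fact.

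\smallskip
Denote by $\tilde s=\sum s_\la$ the formal series. The Wronskian $w$ then has the expansion $\tilde w=\operatorname{Wr}(\tilde s_0,\dots,\tilde s_n)$.

\fact{2} $\tilde w\neq0$.

Otherwise $|w|=O(\eps^\tau)$ on $\hat F$ as $\tau\to+\infty$, for every $\eps>0$. Let $c(z)=z\cdot\hat x_0$, $0<|z|<1$, where $\CC^*$ acts as in Lemma \ref{cone}(2). Comparing with the norm on the cone, we see that $\tau(c(z))\geq-\delta\log|z|-O(1)$ for some $\delta>0$. So $w\circ c$ decays faster than any power of $|z|$.

The $\CC^*$-orbits in $Z_h\hat x_0$ cut out a subanalytic family of curves on the compact set $\{0\leq\tau\leq1\}\subset\hat F$, so their areas in this set are uniformly bounded. They are permuted by $\gamma$, and $|d\eta|=O(q^\tau)$. Hence the measure $|c^*d\eta|$ has finite mass on the punctured disc.

Since $w$ is a holomorphic section of $L^{n+1}$, we have $dd^c\log|w\circ c|^2\geq-(n+1)c^*d\eta$. Add to $\log|w\circ c|^2$ the logarithmic potential of $(n+1)|c^*d\eta|$, which is bounded above. We obtain a subharmonic function on the disc with infinite Lelong number at $0$. It is identically $-\infty$, which contradicts $w(\hat x_0)\neq0$.

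\fact{3} There are $n$ holomorphic generalised eigenfunctions of $\gamma^*$ on $\hat W$ with generically independent differentials.

By Fact 2, the series $\tilde s$ of $s=s_0$ is not zero. Equation \eqref{eq} reads $\db s_\la+\beta s_{\la/q}=0$. Choose $\la$ of largest modulus with $s_\la\neq0$, so that $s_\la$ is holomorphic. Let $j$ be maximal with $a=(\la^{-1}\gamma^*-1)^js_\la\neq0$. Then $a$ is a holomorphic eigenfunction. The function
\[y=\frac1a\big((q\la)^{-1}\gamma^*-1\big)^js_{q\la}\]
is a generalised $q$-eigenfunction on $\{a\neq0\}$, and $\db y=-\beta$.

It follows that the formal series $\tilde s_i\exp(-y)$ are $\db$-closed. Each of their terms becomes smooth on $\hat W$ after multiplication by a power of $a$, and so it is a quotient of holomorphic generalised eigenfunctions. The Wronskian of these series is $\tilde w\exp(-(n+1)y)\neq0$. By multilinearity, some $n+1$ of their terms have a non-zero Wronskian. The differentials of these terms then span the cotangent space at a general point, and the Fact follows.

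\smallskip
Let $e$ be one of these functions, with eigenvalue $\la$. The algebraic group $A$ of $F$ acts on the finite dimensional generalised $\la$-eigenspace of $\OO(\hat F)$ by polynomials in $\gamma^*$. Hence $\Xi$ acts there as some polynomial $Q(\gamma^*)$. Applying this to $e\circ g$ for all $g\in G$, we get $\Xi e=Q(\gamma^*)e$ on $\hat U$. So $\Xi e$ is holomorphic on $\hat W$. By Fact 3 and Cramer's rule, $\Xi$ is meromorphic.

\subsection{The Case Where $F$ is an Elliptic Curve}

Here $\chi$ may have rank $2$ on $\pi_1(F)$, and we use uniqueness theorems in place of expansions. Rescale $\xi$ so that $\chi(\psi_\la)=e^{\Re\la}$ for $\la$ in the period lattice $\Lambda_0\subset\CC$ of the flow on $U$. Then $f(\psi_tx)=\Re t+O(1)$, locally uniformly in $x\in\hat U$.

Fix a point of $E$. Let $V\subset\hat W$ be a closed polydisc adapted to $\hat E$ and centred over this point, with distinguished boundary $\TT\subset\hat U$. After moving $V$ by $\Gamma$, we may assume that $V$ and all the sets $\psi_t\TT$ with $\Re t<1$ lie in $\{f<c_0\}$. Write $\beta=\db v$ near $V$, and let $s$ be one of the $s_i$. Then:
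\begin{equation}\label{sample}
\exp(e^{\Re\la}v)\,s\circ\psi_\la\ \text{ is holomorphic on $V$ for all $\la\in\Lambda_0$ with $\Re\la\leq0$.}
\end{equation}

For $x\in\TT$, the pull-back of $\beta$ by $t\mapsto\psi_tx$ is $e^{\Re t}b(t,x)d\bar t$, where $b$ is $\Lambda_0$-periodic. The operator $\partial_{\bar t}+\frac12$ is invertible on periodic functions unless $\Im\Lambda_0\subset2\pi\ZZ$, in which case $e^{i\Im t}$ spans its cokernel. So $\partial_{\bar t}a=e^{\Re t}b$ has a solution, continuous in $x$, of the form
\[a(t,x)=e^{\Re t}p(t,x)+c(x)(\Re t)e^t.\]
Here $p$ is periodic, and $c=0$ unless $\Im\Lambda_0\subset2\pi\ZZ$. The function $S(t,x)=e^{a(t,x)}s(\psi_tx)$ is holomorphic in $t$ and bounded for $\Re t<1$. Put
\[m=v-p(0,\cdot),\qquad R(t,x)=S(t,x)\exp\big(e^tm(x)-c(x)te^t\big).\]
Let $\ell$ be a Fourier coefficient on $\TT$ with at least one negative index, so that $\ell$ kills the holomorphic functions on $V$. We claim that $\ell(R(t,\cdot))\equiv0$.

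Suppose first that $\Im\Lambda_0\subset2\pi\QQ$. Then $\Lambda_0$ contains a real $\la<0$, and by \eqref{sample} the function $\ell(R(t,\cdot))$ vanishes at all its positive multiples. This function has arbitrarily small exponential type on half-planes sufficiently far to the left. By Carlson's theorem it is zero.

Otherwise $c=0$, and we choose $\la\in\Lambda_0$ with $\Re\la<0$ and $\Im\la\notin2\pi\QQ$. Laplace inversion on the line $\Re t=\frac12$ gives, for $\Re t\leq0$,
\[\frac{\ell(S(t,\cdot)m^j)}{j!\,(t-2)^2}=\int_0^\infty e^{rt}g_j(r)\,dr,\qquad\text{with }\sum_{j\geq0}\|g_j\|_{L^1}<\infty.\]
Statement \eqref{sample} for $k\la$ says that $\ell\big(S(k\la,\cdot)\exp(e^{k\Re\la}m)\big)=0$, that is:
\[\sum_{j\geq0}\int_0^\infty\big(e^{r\la+j\Re\la}\big)^kg_j(r)\,dr=0\qquad\text{for all }k\geq0.\]
These are the moments of a finite measure on the compact set formed by $0$ and the spirals $\{e^{r\la+j\Re\la}:r\geq0\}$, $j\geq0$. This set has empty interior. Its complement is connected, since any point of it can be moved to infinity by multiplication with $e^{-r\la}$. By Lavrentiev's theorem the polynomials are dense in its continuous functions, so the measure is zero. The spirals are pairwise disjoint because $\Im\la\notin2\pi\QQ$. Hence all the $g_j$ vanish, and the claim follows.

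Let $R_i$ correspond to $s_i$. By the claim, $R_i(0,\cdot)$ and $\partial_tR_i(0,\cdot)$ are boundary values of holomorphic functions on the interior of $V$. The factor relating $R_i$ to $s_i\circ\psi_t$ does not depend on $i$, and equals $e^v$ at $t=0$. Thus, on $\TT$,
\[(R_0\partial_tR_i-R_i\partial_tR_0)|_{t=0}=(e^vs_0)^2\,\Xi(s_i/s_0).\]
The right-hand side is holomorphic on $V-\hat E$ and has no Laurent terms with a negative index, so it is holomorphic on $V$. Therefore the functions $\Xi(s_i/s_0)$ are meromorphic on $V$. The functions $s_i/s_0$ are meromorphic there as well, and their differentials are generically independent because $w\not\equiv0$. So $\Xi$ is meromorphic, and Proposition \ref{unfibred} is proved.\qed

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{surface} and Propositions \ref{flow}, \ref{fibred} and \ref{unfibred}, induction on the dimension shows that every admissible manifold of dimension at least $2$ is conical.

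Let $M$ be LCK and almost homogeneous. It is admissible for $\nu=\mathrm{id}$ and the universal cover $G$ of $\Aut_0(M)$, and here $X=M$. We obtain a modification $\hat M\to C-\{0\}$ which is an isomorphism outside a discrete set. This last property is part of Proposition \ref{flow} for $n\geq3$, and is automatic for $n=2$. The singular set of $C-\{0\}$ is then discrete and invariant under a $\CC^*$ with positive weights, so it is empty. Thus $M'=(C-\{0\})/\langle\gamma\rangle$ is a submanifold of a linear Hopf manifold, and $\pi:M\to M'$ is an isomorphism outside finitely many points. The second part of the statement follows from Lemma \ref{cone}.

Over a small ball around one of these points, write $\pi_*\omega=dd^cu$. Then $dd^c(u\circ\pi)=\omega+[D]$ for an exceptional real divisor $D$. For a nearby rational divisor $D'$, the $\QQ$-line bundle $\OO(-D')$ is positive near the fibre. So $\pi$ is projective.

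Conversely, let $\pi:M\to M'$ be as in the statement. Then $M'$ is LCK. Over a ball around each centre, a relatively ample line bundle has the form $\OO(-D)$ with $D$ exceptional. It has a metric which is positively curved near the fibre and flat over the complement of a smaller ball. Choose an LCK form on $M'$ which is \Ka\ on these balls. Adding a small multiple of the curvature forms to its pull-back, we get an LCK form on $M$, as for the blow-up of a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) The manifold $M$ is almost homogeneous, so Theorem \ref{A} applies. If $M\neq M'$, the connected group $K$ fixes a centre of the modification. Its action then lifts to a linear action on $C$ which fixes a point $x\neq0$. Averaging a polynomial which separates $x$ from $0$, we get a non-constant $K$-invariant holomorphic function on $C$. This is impossible, because $K^\CC$ has an open orbit. So $M=M'$.

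(2) At a point where the orbit is coisotropic we have $\Lk x+J\Lk x=T_xM$, so $\hat M=C-\{0\}$ by (1). The universal cover of $K$ preserves $\omega$, while no non-trivial deck transformation does. Hence $K$ itself acts on $\hat M$, and $K^\CC$ acts linearly on $C$. Automorphic Hamiltonians are unique, so they form an equivariant moment map $\mu:\hat M\to\Lk^*\cong\Lk$.

We show that a Borel subgroup of $K^\CC$ has an open orbit, as it does in the compact \Ka\ case \cite{hw}. In an open set of coisotropic orbits, choose $x$ such that the centraliser $\Ll$ of $\mu(x)$ has minimal dimension. Let $\Lt\subset\Ll$ be a maximal abelian subalgebra. Near $x$ the values of $\mu$ are conjugate to elements of the centre of $\Ll$ close to $\mu(x)$. So the image of $d\mu_x$ is orthogonal to $[\Ll,\Ll]$, which gives $\Ll x=\Lt x$. The kernel of $\omega$ on $\Lk x$ is $\Ll x$, so coisotropy means that
\[2n=\dim\Lk/\Ll+2\dim\Lt x.\]

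Consider on $\Lk^\CC$ the Hermitian form
\[Q(Y+iY')=\omega(Yx,Y'x)=\pm\langle\mu(x),[Y,Y']\rangle.\]
Its kernel is $\Ll^\CC$, and the root spaces are mutually orthogonal. Let $\Ln$ be the sum of the root spaces on which $Q$ is negative. Then $\Lt^\CC\oplus\Ln$ is a solvable subalgebra, and $2\dim_\CC\Ln=\dim\Lk/\Ll$. If an element $Y+iY'$ of this subalgebra vanishes at $x$, then $Y'x=JYx$ and $Q(Y+iY')=|Yx|^2\geq0$. Hence it lies in $\Lt^\CC$, and $Yx=Y'x=0$. So the orbit of the corresponding solvable group has dimension $\dim_\CC\Ln+\dim\Lt x=n$.

It follows that two highest weight vectors of the same weight in $\CC[C]$ are proportional. By Schur's lemma, $\gamma$ acts by a scalar $\la_j$ on each irreducible summand $V_j$ of $\CC^N$. Choose $K$-invariant Hermitian norms on the $V_j$, and numbers $w_j>0$ with $|\la_j|^2=\chi(\gamma)^{w_j}$. Define $P>0$ on $\CC^N-\{0\}$ by
\[\sum_j|z_j|^2P^{-w_j}=1.\]
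The function $P$ is automorphic and $K$-invariant. The form $dd^cP$ is the \Ka\ cone metric over a weighted Sasaki sphere, so $P^{-1}dd^cP$ is Vaisman \cite{ko}. Its complex Lee flow $z_j\mapsto e^{tw_j}z_j$ lies in $A$, so it preserves $C$. The restriction to $M$ is therefore Vaisman, with character $\chi$. Finally, the invariant automorphic form $d^cP$ provides the Hamiltonians $-d^cP(Y)$, $Y\in\Lk$.
\end{proof}

\section{Final Remarks}

\begin{example}
The modification in Theorem \ref{A} cannot be omitted. The stabiliser of $e_1$ in $GL_n(\CC)$ is transitive on $\CC^n-\CC e_1$. Hence the blow-up of $(\CC^n-\{0\})/\langle\frac12\rangle$ at the class of $e_1$ is almost homogeneous and LCK. Its \Ka\ covers contain copies of $\PP^{n-1}$, so it has no LCK metric with potential.
\end{example}

\begin{example}
Multiplicity-freeness cannot be weakened to complexity one in Theorem \ref{B}(2), even when $K^\CC$ has an open orbit. Let $K=U(2)$ act on the space $\CC^4$ of $2\times2$ matrices by left multiplication. Let $\gamma$ be right multiplication by a Jordan block with eigenvalue $\frac12$. The group $K^\CC$ has an open orbit in the Hopf manifold $M=(\CC^4-\{0\})/\langle\gamma\rangle$, and the general orbits of a Borel subgroup have codimension one. Averaging a positive potential over $K$ gives an LCK metric for which the action is twisted Hamiltonian.

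However, the matrices with zero second row form a non-diagonal Hopf surface in $M$, which has no Vaisman metric by \cite{be}. Compact complex submanifolds of Vaisman manifolds are Vaisman \cite{ov4}, so $M$ has no Vaisman metric either.
\end{example}

\begin{remark}
Every projective manifold $Y$ of positive dimension which is almost homogeneous under a connected linear algebraic group gives examples for Theorem \ref{A}. One takes the complement of the zero section in the dual of a linearised ample line bundle, and divides it by a fibrewise homothety. A finer classification of the cones $C$ would thus have to include that of all such polarised manifolds $Y$.
\end{remark}

\end{document}
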